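# Win/loss data versus score differences: a sharp resistance threshold for static and dynamic ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** When noisy score differences are observed on a graph with Laplacian $L$, the minimax squared error is $\operatorname{tr}L^\dagger$. Shah et al. (2016) conjectured the same rate for win/loss data. We show that the answer has a threshold in $\rho$, the largest effective resistance across an edge.

If $\rho\le c/\log m$, where $m$ is the number of comparisons, the conjectured rate is attained on every graph. If $\rho\log m\to0$, the Cramér–Rao bound is attained for every contrast. The estimator solves the likelihood equations with random *complex* weights, which cancel the bias to all orders.

Conversely, there are simple $n$-vertex graphs with $\rho\le C/\log n$ and $\operatorname{tr}L^\dagger\le n^{5/6}$ on which every estimator has worst-case error of order $n$. The conjecture is therefore false, and the threshold is sharp up to a constant.

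We also determine the minimax rate of dynamic ranking with disconnected snapshots, for both kinds of data. This addresses the three open problems of Araya, Karlé and Tyagi.

## 1. Introduction

### 1.1 Setting

Let $G$ be a connected multigraph on $n$ items with $m\ge2$ edges, one per comparison. For an edge $e=(i,j)$ put $a_e=\mathbf e_i-\mathbf e_j$, and define
$$L=\sum_e a_ea_e^\top,\qquad R_{ij}=(\mathbf e_i-\mathbf e_j)^\top L^\dagger(\mathbf e_i-\mathbf e_j),\qquad \rho=\max_{ij\in E(G)}R_{ij}.$$
Let $\lambda_2$ be the smallest nonzero eigenvalue of $L$. The unknown scores $\theta\in\mathbb R^n$ sum to zero.

In *translation synchronization* one observes $a_e^\top\theta+N(0,1)$ independently on each edge. In the *binary model* one observes independent
$$Y_e\sim\mathrm{Bernoulli}\big(F(a_e^\top\theta)\big).$$
We assume that $F:\mathbb R\to(0,1)$ is increasing and real analytic, with $(\log F)''<0$ and $(\log(1-F))''<0$. This includes the Bradley–Terry–Luce (BTL) model, where $F$ is logistic, and the Thurstone model, where $F$ is the normal distribution function.

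Fix a known $B>0$ and let
$$\Theta_{\rm loc}=\{\theta:|\theta_i-\theta_j|\le B\text{ on edges}\}\ \supset\ \Theta_{\rm glob}=\{\theta:|\theta_i-\theta_j|\le B\text{ for all }i,j\}.$$
Up to a factor 2 in $B$, $\Theta_{\rm glob}$ is the $\ell_\infty$ ball used in [2]. Write $\mathfrak M(\Theta)=\inf_{\hat\theta}\sup_{\theta\in\Theta}\mathbb E\|\hat\theta-\theta\|^2$ for the binary minimax risk. Constants $c,C$ depend only on $F$ and $B$ unless stated otherwise.

The Fisher information is
$$\mathcal I(\theta)=\sum_e\frac{F'^2}{F(1-F)}(a_e^\top\theta)\,a_ea_e^\top .$$
It satisfies $cL\preceq\mathcal I(\theta)\preceq CL$ on $\Theta_{\rm loc}$.

### 1.2 Previous results

Araya, Karlé and Tyagi [1] studied translation synchronization with smoothly varying scores, partly as a proxy for BTL. They proved upper bounds when every snapshot is connected. They left three problems open: disconnected snapshots, lower bounds, and the BTL model itself, where the linearized noise is biased. Tyagi [8] improved their least-squares bound, but for scores indexed by time he still needs connected snapshots. Pointwise rates for dynamic BTL with Lipschitz scores appear in [9, 10].

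The bias problem was unresolved even for a single graph.

- Shah, Balakrishnan, Bradley, Parekh, Ramchandran and Wainwright [2] proved $\mathfrak M(\Theta_{\rm glob})\le Cn/\lambda_2$. They showed that translation synchronization has minimax risk of order $\operatorname{tr}L^\dagger$. After their Theorem 3 they conjectured the same for the binary models.
- Hendrickx, Olshevsky and Saligrama [3, 4] showed that resistance governs the BTL risk when every edge is repeated $k$ times and $k$ is large. The bound in [3] needs $k\gtrsim E_{\max}\log^2n$, where $E_{\max}$ can be the number of edges.
- Chen [5] obtained resistance bounds for the maximum likelihood estimator (MLE), with a remainder term and a graph-dependent compatibility condition.
- Yang and Ma [6] proved an entrywise bound $C\log^{3/2}n/\sqrt{\lambda_2}$ for the MLE and Rank Centrality when $\lambda_2\gtrsim\log n$.
- Han, Luo and Xu [7] bounded the pairwise errors of the MLE by $C\sqrt{R_{ij}\log n}+C\log^2n/\lambda_2$ when $\lambda_2\gg\log^2n$. They proved asymptotic normality when also $\lambda_2^2R_{ij}\gg\log^4n$.

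### 1.3 New results

**Theorem 1 (efficiency on every graph with small edge resistances).** There is $c_0=c_0(F,B)>0$ such that, if $\rho\log m\le c_0$, the estimator $\hat\theta$ of Section 2 has the following properties for all $\theta\in\Theta_{\rm loc}$.

(a) For every nonzero $a\perp\mathbf 1$,
$$\mathbb E\big(a^\top(\hat\theta-\theta)\big)^2\le\big(1+C\sqrt{\rho\log m}\big)\,a^\top\mathcal I(\theta)^\dagger a .$$
Along any sequence with $\rho\log m\to0$, the ratio $a^\top(\hat\theta-\theta)/\sqrt{a^\top\mathcal I(\theta)^\dagger a}$ converges in law to $N(0,1)$.

(b) With probability at least $1-m^{-9}$, for all $i,j$,
$$|(\hat\theta_i-\hat\theta_j)-(\theta_i-\theta_j)|\le C\sqrt{R_{ij}\log m}.$$

(c) The minimax risk is
$$\mathfrak M(\Theta_{\rm loc})=\Big(1+O\big((\rho\log m)^{1/3}\big)\Big)\max_{\theta\in\Theta_{\rm loc}}\operatorname{tr}\mathcal I(\theta)^\dagger\ \asymp\ \operatorname{tr}L^\dagger .$$
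In particular $\mathfrak M(\Theta_{\rm glob})\le C\operatorname{tr}L^\dagger$. The displayed formula also holds for $\Theta_{\rm glob}$ if $\rho$ is replaced throughout by $\max_{i,j}R_{ij}$.

No spectral gap is required. The hypothesis holds on *any* connected simple graph once each edge is played $C\log n$ times. It also holds with one game per edge if every edge lies in $C\log n$ triangles. By comparison, on a path with $k$ games per edge, [6, 7] require $k\gtrsim n^2\log n$.

The path also shows why a new estimator is needed. There the BTL maximum likelihood estimate of an increment $x$ has leading bias $\sinh(x)/k$. If the increments repeat the pattern $2x,-x,-x$, the end-to-end bias has order $n/k$, while the standard deviation has order $\sqrt{n/k}$.

**Theorem 2 (the conjecture is false, and the threshold is sharp).** In the BTL and Thurstone models, for every sufficiently large $n$ there is a connected simple graph on $n$ vertices with
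$$\rho\le\frac C{\log n},\qquad \operatorname{tr}L^\dagger\le n^{5/6},\qquad \mathfrak M(\Theta_{\rm glob})\ge cn .$$

On these graphs no estimator beats $\hat\theta=0$ by more than a constant factor. Yet by Theorem 1, repeating every game a *constant* number of times lowers the risk from order $n$ to $O(n^{5/6})$.

The conjecture in [2] is stated without a sample-size condition, but the lower bounds proved there assume $\operatorname{tr}L^\dagger=O(1)$. Corollary 7 shows that the conjecture is true in that restricted regime.

**The dynamic problem.** Now there are graphs $G_1,\dots,G_T$ on the same items, possibly disconnected or empty. The centered scores $\theta_1,\dots,\theta_T$ satisfy
$$\sum_{t<T}\|\theta_{t+1}-\theta_t\|^2\le S .$$
In the notation of [1], $S_T=nS$. In the binary model we also require $|\theta_{t,i}-\theta_{t,j}|\le B$ on the edges of $G_t$.

Assume that time is partitioned into intervals $I$ of length at most $w$. On each, the multigraph union of $(G_t)_{t\in I}$ must have algebraic connectivity at least $\alpha|I|>0$ and maximum degree at most $\beta\alpha|I|$.

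**Theorem 3 (dynamic ranking).** Let $h=\min\{T,(nT/(\alpha S))^{1/3}\}$, and suppose $h\ge w$. For translation synchronization and for the binary model,
$$\inf_{\hat\theta}\sup_\theta\ \mathbb E\sum_t\|\hat\theta_t-\theta_t\|^2\ \asymp\ \frac n\alpha+\Big(\frac{nT}\alpha\Big)^{2/3}S^{1/3},$$
with constants depending only on $F,B,\beta$. For translation synchronization, the penalized least-squares estimator of [1] attains this rate.

For example, take independent $G(n,p)$ snapshots with arbitrarily small $p$. By the scalar and matrix Chernoff bounds, the window assumption holds with high probability for $\alpha=np/2$, $\beta=4$ and $w\asymp1+\log(nT)/(np)$, provided $T\ge w$.

## 2. The complex-weight estimator

The construction works for arbitrary binary regression with a quadratic penalty. Let $X$ have rows $a_e^\top\in\mathbb R^d$. Put $x_e=a_e^\top\theta$ and assume $|x_e|\le B$. Let $\Lambda\succeq0$ and suppose $A=X^\top X+\Lambda\succ0$. Write $\|v\|_M^2=v^\top Mv$. For graphs we work in $\mathbf 1^\perp$.

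**Scores and clipping.** Set
$$\psi_1=\kappa^{-1}(\log F)',\qquad\psi_0=\kappa^{-1}(\log(1-F))',$$
where the constant $\kappa$ is so large that $-1\le\psi_y'<0$ on $[-B-2,B+2]$. Then $\mathbb E\psi_{Y_e}(x_e)=0$.

By compactness there are $r_0,\gamma\in(0,\frac12)$ such that each $\psi_y$ is holomorphic near the rectangle $\mathcal D=[-B-2,B+2]+i[-2r_0,2r_0]$, and
$$|1+\psi_y'|\le1-2\gamma\quad\text{on }\mathcal D.\tag{1}$$
Let $\tau:\mathbb C\to\mathcal D$ smoothly clip the real and imaginary parts. We choose it 1-Lipschitz, with bounded second derivatives, and equal to the identity on $[-B-1,B+1]+i[-r_0,r_0]$.

**Weights.** Let $\zeta=re^{i\varphi}$, where $r$ is uniform on $[0,8]$ and, independently, $\varphi$ has density $(1+\frac12\cos\varphi)/(2\pi)$ on $[-\pi,\pi]$. Then $\mathbb E\zeta=1$ and $\mathbb E\zeta^k=0$ for all $k\ge2$. Hence
$$\mathbb E[\zeta f(\zeta)]=f(0)\quad\text{for every }f\text{ holomorphic on }\{|z|<9\}.\tag{2}$$
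This is an exact leave-one-out identity. An observation with weight $\zeta$ contributes fully to the score, but on average it is absent from any holomorphic factor multiplying that contribution.

**Algorithm.** Fix an integer $N\ge\max(m,d,2)$. Draw independent copies $\zeta_1,\dots,\zeta_m$ of $\zeta$. Starting from $\theta^0=0$, iterate
$$\theta^{t+1}=A^{-1}\sum_ea_e\,y_e(a_e^\top\theta^t),\qquad y_e(z)=\tau(z)+\zeta_e\psi_{Y_e}(\tau(z)).\tag{3}$$
Stop at $t_*=\lceil3\gamma^{-1}\log N\rceil$. Let $\hat\theta$ be the average of $\operatorname{Re}\theta^{t_*}$ over $\nu$ independent draws of the weights, where $1\le\nu\le N$.

On a graph, each step of (3) is penalized translation synchronization applied to complex pseudo-observations.

**Theorem 4.** Suppose $\rho\ge\max\{1/N,\max_ea_e^\top A^{-1}a_e\}$ and $\rho\log N\le c_0$. Put
$$H=\Lambda+\kappa^{-1}\mathcal I(\theta),\qquad Z=H^{-1}\sum_ea_e\psi_{Y_e}(x_e).$$
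Then $\hat\theta-\theta=Z+U+V$, where

- $\mathbb Ee^{a^\top U}\le\exp\big(C(\rho\log N+1/\nu)\,a^\top A^{-1}a\big)$ for all $a\in\mathbb R^d$;
- $\|V\|_A\le C\|\theta\|_\Lambda+1/N$, both in root mean square and with probability at least $1-N^{-10}$.

Taking $\Lambda$ to be a temporal penalty gives, for any schedule satisfying the leverage condition,
$$\mathbb E\|\hat\theta-\theta\|^2\le C\big(\operatorname{tr}A^{-1}+\|A^{-1}\|\,\|\theta\|_\Lambda^2\big).$$
This is the bias–variance bound of the linear model.

Taking $\Lambda=0$ gives efficient estimation of every linear functional in fixed-design logistic or probit regression with bounded linear predictors. If the leverages are $O(d/m)$, this holds for $d=o(m/\log m)$.

**Related ideas.** Stefanski and Cook [11] used imaginary *additive* noise to cancel Gaussian measurement error, and that device inspired (2). With $\zeta_e=1$, (3) is a clipped version of the Böhning–Lindsay iteration [12]. Other higher-order bias corrections use bootstrap chains [13], sample splitting [14] or higher-order orthogonality [15]. Theorem 2 uses moment-matching priors [16] and was suggested by non-identification in short binary panels [17].

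## 3. Proof of Theorem 4

We first show that the weighted likelihood equation has a nearly unbiased root close to $\theta$. We then show that (3) finds it.

### 3.1 Preliminaries

A linear change of coordinates makes $A=I$. Then
$$\|X\|\le1,\qquad\|a_e\|^2\le\rho,\qquad H\succeq cI,\qquad \|\Lambda\theta\|\le\|\theta\|_\Lambda,\qquad\|\theta\|\le B\sqrt m+\|\theta\|_\Lambda .$$
Put $\varepsilon=C_1\sqrt{\rho\log N}$ and $\delta=N^{-13}$. The constants $c,C$ in the estimates below do not depend on $C_1$. We first choose $C_1$ large and then $c_0$ small. Thus $\varepsilon$ is as small as needed, $N$ is as large as needed, and $\sqrt\rho\le\varepsilon/2$.

Identify $\mathbb C$ with $\mathbb R^2$. For real $2\times2$ matrices $M_e$, and in particular for complex scalars, $\|X\|\le1$ gives
$$\Big\|\sum_ea_ea_e^\top\otimes M_e\Big\|\le\max_e\|M_e\|.\tag{4}$$

We use the matrix Bernstein inequality [18]. If independent centered $D\times D$ matrices satisfy $\|Z_e\|\le b$, and both $\sum\mathbb EZ_eZ_e^\top$ and $\sum\mathbb EZ_e^\top Z_e$ have norm at most $v$, then
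$$\mathbb P\Big(\Big\|\sum Z_e\Big\|\ge t\Big)\le2De^{-t^2/(2v+2bt/3)}.$$
If the $M_e$ are independent, centered and bounded by $C$, it applies with $b,v\le C\rho$. Therefore
$$\mathbb P\Big(\Big\|\sum_ea_ea_e^\top\otimes M_e\Big\|>\varepsilon\Big)\le4d\,e^{-c\varepsilon^2/\rho}\le\delta.\tag{5}$$

One run of the algorithm depends on the data and weights only through
$$\omega=\big(\zeta_eY_e,\ \zeta_e(1-Y_e)\big)_{e\le m}.$$
This vector ranges over a compact set $\Omega\subset\mathbb C^{2m}$ of diameter at most $C\sqrt m$.

**Lemma 5.** Let $f$ be a $K$-Lipschitz map from a nonempty subset of $\Omega$ to $\mathbb C^d$. It has a $K$-Lipschitz extension $\bar f$ to $\Omega$, and every real linear functional $l$ satisfies
$$\mathbb E\exp l(\bar f-\mathbb E\bar f)\le\exp(CK^2\|l\|^2).$$
If $K\le C$, then $\|X(\bar f-\mathbb E\bar f)\|_\infty\le\varepsilon/2$ with probability at least $1-\delta$.

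*Proof.* The extension exists by Kirszbraun's theorem. Put $g_e=r_e(2Y_e-1)$. Then $\omega_e=(g_e^+e^{i\varphi_e},g_e^-e^{i\varphi_e})$ is a Lipschitz function of $(g_e,\varphi_e)$.

The variables $g_e,\varphi_e$ are independent, with densities bounded below by $c$ on $[-8,8]$ and $[-\pi,\pi]$ respectively. Their quantile functions are therefore $C$-Lipschitz. So $\omega$ has the law of a $C$-Lipschitz image of a standard Gaussian vector, and Gaussian concentration gives the exponential bound.

By a union bound, the last assertion fails with probability at most $4me^{-c\varepsilon^2/\rho}\le\delta$. ∎

### 3.2 The local equation

Define holomorphic functions $q_{e,y}$ by $\psi_y(x_e+z)=\psi_y(x_e)-zq_{e,y}(z)$. On the convex set $\mathcal K=\{\Delta\in\mathbb C^d:\|X\Delta\|_\infty\le3\varepsilon\}$ put
$$\mathcal H(\Delta)=\Lambda+\sum_e\zeta_eq_{e,Y_e}(a_e^\top\Delta)\,a_ea_e^\top,\qquad W=\sum_ea_e\zeta_e\psi_{Y_e}(x_e).$$
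We have $\mathbb E\mathcal H(0)=H$, $\mathbb EW=0$ and $\|W\|\le C\sqrt m$.

For $s\in[0,1]$, an *$s$-root* is a solution $\Delta\in\mathcal K$ of
$$\mathcal H(\Delta)\Delta=sW.\tag{6}$$
Equivalently, it is a fixed point of
$$\Phi_s(\Delta)=H^{-1}\big(sW-\mathcal N(\Delta)\big),\qquad\mathcal N(\Delta)=(\mathcal H(\Delta)-H)\Delta .$$

In this subsection we allow any weights with $|\zeta_e|\le9$. Call $\omega$ *regular* if $\|\mathcal H(0)-H\|\le2\varepsilon$. On $\mathcal K$, (4) shows that both $\mathcal H(\Delta)-H$ and the derivative of $\mathcal N$ are within $C\varepsilon$ of $\mathcal H(0)-H$. So for regular $\omega$, the map $\mathcal N$ is $C\varepsilon$-Lipschitz and $\Phi_s$ is $\frac12$-Lipschitz on $\mathcal K$. This has three consequences for regular $\omega$.

**(R1)** There is at most one $s$-root. Also $\|\mathcal H(\Delta)^{-1}\|\le C$ on $\mathcal K$, so a root has norm at most $C\sqrt m$.

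**(R2)** Suppose $\|X\Delta_0\|_\infty\le2\varepsilon$ and $\|\Phi_s(\Delta_0)-\Delta_0\|\le\frac12$. The closed unit ball about $\Delta_0$ lies in $\mathcal K$, and $\Phi_s$ maps it into itself. The iterates from $\Delta_0$ therefore converge geometrically to an $s$-root $\Delta$ with $\|X(\Delta-\Delta_0)\|_\infty\le\sqrt\rho$.

**(R3)** On the set of regular $\omega$ having an $s$-root, the root $\Delta$ is $C$-Lipschitz in $\omega$, and $\mathcal N(\Delta)$ is $C\varepsilon$-Lipschitz in $\omega$.

To see (R3), note that $W$ is $C$-Lipschitz in $\omega$. For fixed $\Delta\in\mathcal K$, $\mathcal N(\Delta)$ is $C\varepsilon$-Lipschitz in $\omega$, because $|a_e^\top\Delta|\le3\varepsilon$ and $\|X\|\le1$. Hence two roots satisfy $\|\Delta-\Delta'\|\le\frac12\|\Delta-\Delta'\|+C\|\omega-\omega'\|$, and both claims follow.

### 3.3 The root exists and is almost unbiased

For $0\le j\le N$, let $\Omega_j$ be the set of $\omega\in\Omega$ for which $\|\mathcal H(0)-H\|\le\varepsilon$ and there is a $(j/N)$-root with $\|X\Delta\|_\infty\le\varepsilon$. These sets are compact. We prove by induction that
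$$\mathbb P(\Omega_j^c)\le(j+1)\delta.\tag{7}$$
For $j=0$ the root is $0$, and (7) follows from (5).

Assume (7) for some $j<N$, and put $s=(j+1)/N$. Increasing the parameter by $1/N$ changes $\Phi$ by at most $C\sqrt m/N\le\frac12$. By (R2), every $\omega\in\Omega_j$ has an $s$-root $\Delta$ with $\|X\Delta\|_\infty\le2\varepsilon$. We claim that
$$\big\|\mathbb E[\Delta\mathbf 1_{\Omega_j}]\big\|\le Cm\,\mathbb P(\Omega_j^c).\tag{8}$$

By (6),
$$\Delta=s\sum_e\zeta_e\psi_{Y_e}(x_e)f_e,\qquad f_e=\mathcal H(\Delta)^{-1}a_e .$$
Let $\Omega_j^{(e)}\supset\Omega_j$ consist of the points of $\Omega$ that agree with some point of $\Omega_j$ outside coordinate $e$. This set is compact, and membership does not depend on $(\zeta_e,Y_e)$.

Fix a point of $\Omega_j$ and replace its $e$-th coordinate using any $Y_e\in\{0,1\}$ and $|\zeta_e|<9$. This changes $\mathcal H(0)$ by at most $C\rho\le\varepsilon$, so the new point is regular. It changes $\Phi_s$ by at most $C\sqrt\rho\le\frac12$, so (R2), started at the old root, produces a root.

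The iterates in (R2) are holomorphic in $\zeta_e$ and converge uniformly. Thus $f_e$ is defined on $\Omega_j^{(e)}$, is bounded by $C$, and is holomorphic in $\zeta_e$ on $\{|\zeta_e|<9\}$.

When $\zeta_e=0$, equation (6) does not involve $Y_e$. By uniqueness, neither does $f_e$. Integrating first over $\zeta_e$ with (2), and then over $Y_e$, gives
$$\mathbb E\big[\mathbf 1_{\Omega_j^{(e)}}\zeta_e\psi_{Y_e}(x_e)f_e\big]=\mathbb E\big[\mathbf 1_{\Omega_j^{(e)}}f_e|_{\zeta_e=0}\big]\cdot\mathbb E\psi_{Y_e}(x_e)=0 .$$
Replacing $\Omega_j^{(e)}$ by $\Omega_j$ on the left costs at most $C\mathbb P(\Omega_j^c)$. Summing over $e$ proves (8).

By (R3) and Lemma 5, $\Delta$ has a $C$-Lipschitz extension $\bar\Delta$ from $\Omega_j$ to $\Omega$. It is bounded by $C\sqrt m$, so (7) and (8) give $\|\mathbb E\bar\Delta\|\le CN^2\delta\le1$. Hence $\|X\mathbb E\bar\Delta\|_\infty\le\sqrt\rho\le\varepsilon/2$. Lemma 5 now gives $\mathbb P(\Omega_j\setminus\Omega_{j+1})\le\delta$, which completes the induction.

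From now on, $\Delta$ is the $1$-root on $\Omega_{N-1}$. Let $\bar U$ be a $C\varepsilon$-Lipschitz extension of $-H^{-1}\mathcal N(\Delta)$, as provided by (R3). It is bounded by $C\sqrt m$. By (7), (8) and $\mathbb EW=0$,
$$\Delta=H^{-1}W+\bar U\ \text{ on }\Omega_{N-1},\qquad\|\mathbb E\bar U\|\le CN^2\delta\le N^{-2}.\tag{9}$$

### 3.4 The algorithm finds the root

Write (3) as $\theta^{t+1}=\mathcal G(\theta^t)$. For fixed $v$, the vector $\mathcal G(v)$ is bounded by $C\sqrt m$ and is $C_2$-Lipschitz in $\omega$, for a constant $C_2$.

On $\Omega_{N-1}$ put $\theta^\circ=\theta+\Delta$. Since $\|X\Delta\|_\infty\le2\varepsilon$, no clipping occurs at $\theta^\circ$. Using $X^\top X+\Lambda=I$, equation (6) with $s=1$ becomes
$$\theta^\circ=\mathcal G(\theta^\circ)+\Lambda\theta.\tag{10}$$

*Contraction.* For deterministic $\mu,\mu'\in\mathbb C^m$, we claim there is an event $\mathcal C(\mu,\mu')$ of probability at least $1-\delta$ on which
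$$\|\mathcal G(v)-\mathcal G(v')\|\le(1-\gamma)\|v-v'\|\quad\text{whenever }\|Xv-\mu\|_\infty,\ \|Xv'-\mu'\|_\infty\le2\varepsilon.\tag{11}$$
Let $J_e(z,z')$ be the average of the real Jacobian of $y_e$ over the segment from $z'$ to $z$. Then
$$\mathcal G(v)-\mathcal G(v')=\Big(\sum_ea_ea_e^\top\otimes J_e(a_e^\top v,a_e^\top v')\Big)(v-v').$$
Each $J_e$ is bounded by $C$ and is $C$-Lipschitz in $(z,z')$. By (1) and $\mathbb E\zeta_e=1$, we have $\|\mathbb EJ_e(\mu_e,\mu_e')\|\le1-2\gamma$.

Apply (5) to $J_e(\mu_e,\mu'_e)-\mathbb EJ_e(\mu_e,\mu'_e)$. Apply (4) to the means and to the change of arguments. The operator above then has norm at most $1-2\gamma+C\varepsilon\le1-\gamma$. This proves (11).

*Concentration of the iterates.* We construct decreasing events $\mathcal E_t$, with $\mathbb P(\mathcal E_t^c)\le3t\delta$, on which $\theta^t$ is $(C_2/\gamma)$-Lipschitz in $\omega$. Take $\mathcal E_0=\Omega$.

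Given $\mathcal E_t$, let $\bar\theta^t$ be the extension in Lemma 5 and let $\mu^t=X\mathbb E\bar\theta^t$. Set
$$\mathcal E_{t+1}=\mathcal E_t\cap\{\|X\theta^t-\mu^t\|_\infty\le\varepsilon\}\cap\mathcal C(\mu^t,\mu^t)\cap\mathcal C(\mu^t,X\theta).$$
This loses probability at most $3\delta$. For $\omega,\omega'\in\mathcal E_{t+1}$, (11) gives
$$\|\theta^{t+1}(\omega)-\theta^{t+1}(\omega')\|\le\Big((1-\gamma)\frac{C_2}\gamma+C_2\Big)\|\omega-\omega'\|=\frac{C_2}\gamma\|\omega-\omega'\|,$$
as required.

On $\mathcal E_{t_*}\cap\Omega_{N-1}$, equations (10) and (11) give, for every $t<t_*$,
$$\|\theta^{t+1}-\theta^\circ\|\le(1-\gamma)\|\theta^t-\theta^\circ\|+\|\theta\|_\Lambda .$$
Since $\|\theta^\circ\|\le C\sqrt m+\|\theta\|_\Lambda$, it follows that
$$\|\theta^{t_*}-\theta^\circ\|\le C\|\theta\|_\Lambda+N^{-2}.\tag{12}$$

### 3.5 Conclusion

Let $U$ be the average over the $\nu$ runs of
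$$H^{-1}\sum_ea_e(\operatorname{Re}\zeta_e-1)\psi_{Y_e}(x_e)+\operatorname{Re}(\bar U-\mathbb E\bar U).$$
Conditionally on $Y$, the average of the first term is subgaussian with variance proxy $C/\nu$, by Hoeffding's lemma. The average of the second has variance proxy $C\varepsilon^2$, by Lemma 5 and convexity. The Cauchy–Schwarz inequality combines these into the stated bound on $U$.

Put $V=\hat\theta-\theta-Z-U$. Equations (9) and (12) hold in every run, except with probability at most $\nu(N+3t_*)\delta\le N^{-10}$. When they hold, $\|V\|\le C\|\theta\|_\Lambda+2N^{-2}$. In all cases $\|V\|\le C\sqrt m+\|\theta\|_\Lambda$. Both bounds on $V$ follow. ∎

## 4. Proof of Theorem 1

**Upper bounds.** Since $\sum_ea_e^\top L^\dagger a_e=n-1$, we have $\rho\ge1/m$. Apply Theorem 4 with $\Lambda=0$, $N=m$ and $\nu=\lceil1/\rho\rceil$.

The vector $Z$ is centered with covariance $\mathcal I(\theta)^\dagger$. The remainder satisfies
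$$\mathbb E\big(a^\top(U+V)\big)^2\le C\rho\log m\cdot a^\top\mathcal I(\theta)^\dagger a .$$
This proves the inequality in (a). Summing over an orthonormal basis gives the upper bound in (c).

Each independent summand of $a^\top Z$ is bounded by $C\sqrt\rho\,(a^\top\mathcal I(\theta)^\dagger a)^{1/2}$. Lindeberg's theorem gives the normal limit. Finally, $a^\top Z$ and $a^\top U$ are subgaussian with variance proxy $Ca^\top L^\dagger a$, so a union bound over pairs gives (b).

**Lower bound.** We use the van Trees inequality [19]. Suppose the prior density is $p^2$, with $p$ Lipschitz and compactly supported, and put $\mathcal J=4\int\nabla p\,\nabla p^\top$. Then every estimator has Bayes risk at least
$$\operatorname{tr}\big(\mathbb E\,\mathcal I(\theta)+\mathcal J\big)^{-1}.\tag{13}$$

Let $|v|_*=\max|v_i-v_j|$, where the maximum is over edges for $\Theta_{\rm loc}$ and over all pairs for $\Theta_{\rm glob}$. There are at most $m^2$ such pairs. With $\rho$ the corresponding maximum resistance, $|v|_*\le\sqrt\rho\,\|v\|_L$.

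Put $u=(\rho\log m)^{1/3}$. Let $\theta^*$ maximize $\operatorname{tr}\mathcal I(\theta)^\dagger$ over the class. Take the prior
$$\theta=(1-2u/B)\theta^*+v,$$
where $v$ has density proportional to $g(v)\chi(v)^2$. Here $g$ is the $N(0,L^\dagger/(8u))$ density on $\mathbf 1^\perp$, and $\chi(v)=\min\{1,(2-|v|_*/u)_+\}$.

Under $g$,
$$\mathbb P(|v|_*>u)\le2m^2e^{-4u^3/\rho}=2m^{-2}\le\tfrac12 .$$
So the normalizing constant is at least $\frac12$. Differentiating $\sqrt g\,\chi$ gives
$$\mathcal J\preceq16(2u+\rho/u^2)L\preceq CuL .$$
On the support of the prior, $|\theta|_*\le B$ and $|\theta-\theta^*|_*\le4u$. Therefore $\mathbb E\,\mathcal I(\theta)+\mathcal J\preceq(1+Cu)\mathcal I(\theta^*)$, and (13) completes (c). ∎

## 5. Proof of Theorem 2

We join two large cliques by many long chains, so that the resistance between the cliques is small. We then build priors under which the score rises, or falls, by a constant along every chain, while the two laws of the data are nearly equal.

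### 5.1 Increments with a hidden drift

In both models,
$$F^{-1}(\tfrac12+t)=\sum_{r\text{ odd}}c_rt^r\quad(|t|<\tfrac12),\qquad\text{with all }c_r\ge1 .$$
For BTL this function is $2\operatorname{artanh}(2t)$.

For Thurstone it solves $y'=\sqrt{2\pi}e^{y^2/2}$ with $y(0)=0$. Its coefficients therefore dominate those of $\sqrt2\tan(\sqrt\pi t)$, which solves $y'=\sqrt{2\pi}(1+y^2/2)$. For odd $r$, the coefficient of $x^r$ in $\tan x$ is at least $2(2/\pi)^{r+1}$, so $c_r\ge1$. Convergence for $|t|<\frac12$ follows from Pringsheim's theorem.

Put $b=B/11$, $\eta=F(b)-\frac12$, and
$$g(\phi)=F^{-1}(\tfrac12+\eta\cos\phi).$$
Then $|g|\le b$ and $g(\phi+\pi)=-g(\phi)$. The total variation of $g$ over a period is $4b$.

Let $K\ge3$ be odd and put $k=K-1$. Expand the cosine into exponentials. The sum $\sum_{j\in\mathbb Z_K}\cos^r(2\pi j/K)$ is then seen to be nonnegative for all $r$, zero for odd $r<K$, and equal to $K2^{1-K}$ for $r=K$. Consequently
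$$s:=\sum_{j\in\mathbb Z_K}g(2\pi j/K)\ge(\eta/2)^K .$$

Take $J$ uniform on $\mathbb Z_K$, and for $1\le i\le K$ define
$$x_i=g\Big(\frac{2\pi}K\Big(J+i\,\frac{K+1}2\Big)\Big)=(-1)^i\,g\Big(\frac{2\pi J}K+\frac{i\pi}K\Big).$$
These increments have three properties.

1. Their sum is always $s$, because $(K+1)/2$ is invertible modulo $K$.
2. Every partial sum has absolute value at most $5b$. To see this, pair consecutive terms and use the total variation of $g$.
3. For each $i$, the variables $F(x_i)-\frac12$ and $F(-x_i)-\frac12$ have the same moments up to order $k$. They are negatives of each other, and their odd moments of order below $K$ vanish.

Put $Q=\lceil b/s\rceil$. Choose a constant $C_3$ such that $P:=C_3^K\ge544\,QK^416^K$ for all $K$. Now let $K$ be the largest odd integer with $P\le n^{1/100}$, so that $k\asymp\log n$. Set
$$\ell=\lfloor n^{1/5}\rfloor,\qquad M=\lfloor\ell^2/P\rfloor .$$

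### 5.2 The graph

A *chain* is a sequence of $k$-cliques, called layers. Consecutive layers are joined by a perfect matching, called a *link*.

Take two disjoint large cliques $V_0,V_1$, and fix a $k$-subset of each. Join these subsets by $M$ internally disjoint chains, each with $QK\ell$ links. The chains have at most $MkQK\ell\le\ell^3$ interior vertices. We can therefore take $|V_0|,|V_1|\ge n/3$ with $n$ vertices in total. The graph is simple.

An edge inside a clique has resistance at most $2/k$. The endpoints of a matching edge are joined by $k$ edge-disjoint paths of length at most 3. Hence $\rho\le3/k\le C/\log n$.

Fix a vertex $o$ in the chosen subset of $V_0$. Then
$$\sum_iR_{io}=\operatorname{tr}L^\dagger+nL^\dagger_{oo}\ge\operatorname{tr}L^\dagger .$$
Each interior chain vertex is within distance $P\ell$ of $o$. For $i\in V_0$ we have $R_{io}\le6/n$. For $i\in V_1$, spread a unit flow evenly over the $Mk$ paths formed by the matchings. Its energy in each large clique is at most $6/n$, by convexity, so $R_{io}\le12/n+P\ell/M$. Thus, for large $n$,
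$$\operatorname{tr}L^\dagger\le P\ell^4+12+nP\ell/M\le Cn^{0.82}\le n^{5/6}.$$

### 5.3 Two priors

Divide each chain into $Q$ *segments*, and each segment into $K$ *slots* of $\ell$ links. Scores are constant on each layer and on each large clique, and are zero on $V_0$.

Under the prior $\pi_+$, each segment independently draws its own $J$. In slot $i$, one link is chosen uniformly and independently, and it carries the increment $x_i$. All other links carry increment zero.

By property 1, every chain gives $V_1$ the same score $Qs\ge b$, so the scores are well defined. By property 2 and $(Q-1)s<b$, all scores lie in $[-5b,6b]$. After centering they belong to $\Theta_{\rm glob}$. Let $\pi_-$ be the image of $\pi_+$ under $\theta\mapsto-\theta$.

Outcomes inside cliques are fair coins under both priors. Outcomes in different segments are independent. We therefore compare the two laws on a single segment.

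Use fair signs as the reference measure. A link with increment $x$ and outcomes $\sigma_1,\dots,\sigma_k\in\{\pm1\}$ has likelihood ratio
$$\prod_{r\le k}\big(1+(2F(x)-1)\sigma_r\big).$$
Let $\xi_i^\pm(J)$ be the average of this ratio over the $\ell$ links in slot $i$, evaluated at $\pm x_i$, minus one. The two segment densities are
$$p_\pm=\mathbb E_J\prod_{i=1}^K\big(1+\xi_i^\pm(J)\big).$$

For fixed $J$ and sign, the $\xi_i^\pm$ are independent under the reference measure. Each is an average of $\ell$ independent centered variables bounded by $2^k$. Hence $\|\xi_i^\pm\|_4\le2^K/\sqrt\ell$. Put $u=K2^K/\sqrt\ell\le1$.

By property 3, $\mathbb E_J\xi_i^+=\mathbb E_J\xi_i^-$. So when we expand the products, the linear terms cancel in $p_+-p_-$, and
$$\|p_+-p_-\|_2\le2(e^u-1-u)\le2u^2,\qquad\|p_+-1\|_4\le e^u-1\le2u .$$
Split the Hellinger integral according to whether $p_++p_-\ge\frac12$. With $\mathbb P_0$ the reference measure, Markov's inequality gives
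$$\int(\sqrt{p_+}-\sqrt{p_-})^2\,d\mathbb P_0\le2\|p_+-p_-\|_2^2+\tfrac12\mathbb P_0(p_+<\tfrac12)\le8u^4+128u^4 .$$

Squared Hellinger distance is subadditive over the $MQ$ segments. For the full data it is at most
$$136MQu^4\le136\,QK^416^K/P\le\tfrac14 .$$
The total variation distance is therefore at most $\frac12$.

Given any estimator, guess the prior from the sign of its mean on $V_1$ minus its mean on $V_0$. Under $(\pi_++\pi_-)/2$, this guess is wrong with probability at least $\frac14$. When it is wrong, the Cauchy–Schwarz inequality gives
$$\|\hat\theta-\theta\|^2\ge\frac{b^2}{1/|V_0|+1/|V_1|}\ge\frac{b^2n}6 .$$
Hence $\mathfrak M(\Theta_{\rm glob})\ge b^2n/24$. ∎

## 6. Designs with a spectral gap, and dynamic ranking

The next bound needs no leverage condition. The price is an additional bias term, which is harmless when $A$ has a large enough smallest eigenvalue.

**Proposition 6.** In the setting of Section 2, put $\rho_e=a_e^\top A^{-1}a_e$. There is an estimator $\tilde\theta$ with
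$$\mathbb E\|\tilde\theta-\theta\|^2\le C\operatorname{tr}A^{-1}+C\|A^{-1}\|\Big(\|\theta\|_\Lambda^2+\sum_e\rho_e^2\Big).$$

*Proof.* Use (3) over the reals with $\zeta_e=1$. Replace $\psi_y$ by $(y-F)/\kappa'$, where $\kappa'=\max_{|x|\le B+2}F'(x)$. Each $y_e$ is then $(1-c)$-Lipschitz, with bounded second derivative. So the iteration map $\mathcal G$ is a $(1-c)$-contraction in $\|\cdot\|_A$. Let $\tilde\theta$ be its fixed point.

Define
$$Z=\Big(\kappa'\Lambda+\sum_eF'(x_e)a_ea_e^\top\Big)^{-1}\sum_ea_e\big(Y_e-F(x_e)\big).$$
By Hoeffding's lemma, $\mathbb E\|Z\|^2\le C\operatorname{tr}A^{-1}$ and $\mathbb E(a_e^\top Z)^4\le C\rho_e^2$. Taylor expansion gives
$$\mathcal G(\theta+Z)=\theta+Z-A^{-1}\Lambda\theta+A^{-1}X^\top r,\qquad|r_e|\le C(a_e^\top Z)^2 .$$
By contraction, $\|\tilde\theta-\theta-Z\|_A\le C(\|\theta\|_\Lambda+\|r\|)$. Squaring and taking expectations proves the claim. ∎

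**Corollary 7.** On every connected multigraph, $\mathfrak M(\Theta_{\rm loc})\le C(1+1/\lambda_2)\operatorname{tr}L^\dagger$. If $\operatorname{tr}L^\dagger\le C_4$, then $\mathfrak M(\Theta_{\rm glob})\asymp\operatorname{tr}L^\dagger$, with constants depending also on $C_4$.

*Proof.* Take $\Lambda=0$. By the Cauchy–Schwarz inequality,
$$\sum_e\rho_e^2\le2\sum_e\|L^\dagger a_e\|^2=2\operatorname{tr}L^\dagger .$$
This gives the first claim. The upper bound in the second follows because $1/\lambda_2\le\operatorname{tr}L^\dagger$.

For the lower bound, use the *cosine prior* $b^{-1}\cos^2(\pi t/(2b))$ on $[-b,b]$, whose information is $\pi^2/b^2$. Give the coefficients of $\theta$ in an eigenbasis of $L$ independent cosine priors with $b_j^2=B^2/(4C_4\lambda_j)$. Then $\|\theta\|\le B/2$ and $\mathcal J\preceq CL$. Apply (13). ∎

### Proof of Theorem 3

Constants may now depend on $\beta$. The claimed rate has order $nT/(\alpha h)$.

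Work in $(\mathbf 1^\perp)^T$. Here $X^\top X$ is block diagonal, and its blocks are the snapshot Laplacians $L_t$. Let $\Gamma$ be the Laplacian of the path on $T$ vertices, and take $\Lambda=\alpha h^2\,\Gamma\otimes I$.

**The penalty restores connectivity.** We claim that
$$A\succeq c\alpha(I+h^2\Gamma)\otimes I.\tag{14}$$
Take any $v=(v_t)$ and one interval $I$ of the partition. Let $v_*$ be the value of $v_t$ at the first time in $I$, and put $D_i=\sum_{t,t+1\in I}(v_{t+1,i}-v_{t,i})^2$. For $t\in I$ we have $(v_{t,i}-v_{*,i})^2\le wD_i$. The connectivity and degree assumptions give
$$\alpha|I|\,\|v_*\|^2\le\sum_{t\in I}v_*^\top L_tv_*\le2\sum_{t\in I}v_t^\top L_tv_t+4\beta\alpha w^2\sum_iD_i .$$
Also
$$\sum_{t\in I}\|v_t\|^2\le2|I|\,\|v_*\|^2+2w^2\sum_iD_i .$$
Summing over intervals and using $w\le h$ yields $\alpha\|v\|^2\le Cv^\top Av$. Together with $A\succeq\Lambda$, this proves (14).

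**Upper bounds.** The eigenvalues of $\Gamma$ are $4\sin^2(\pi j/(2T))\ge4j^2/T^2$, for $0\le j<T$. Its unit eigenvectors have squared entries at most $2/T$. Since $h\le T$, every diagonal entry of $(I+h^2\Gamma)^{-1}$ is at most
$$\frac2T\sum_{j\ge0}\frac1{1+4h^2j^2/T^2}\le\frac Ch .$$
Hence (14) implies
$$\operatorname{tr}A^{-1}\le\frac{CnT}{\alpha h},\qquad\|A^{-1}\|\le\frac C\alpha,\qquad\rho_e\le\frac C{\alpha h}.$$
Since $\rho_e\le1$ and $m\le\beta\alpha nT/2$, we have $\sum_e\rho_e^2\le CnT/h$. By the choice of $h$, we also have $\|\theta\|_\Lambda^2\le\alpha h^2S\le nT/h$. Proposition 6 now gives the binary upper bound.

For translation synchronization with observation vector $y$, the penalized least-squares estimator is $A^{-1}X^\top y$. Its variance is at most $\operatorname{tr}A^{-1}$. Its squared bias is $\|A^{-1}\Lambda\theta\|^2\le\|A^{-1}\|\,\|\theta\|_\Lambda^2$. Both are at most $CnT/(\alpha h)$.

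**Lower bound.** If $h<T$, take $\lfloor T/\lceil h\rceil\rfloor$ disjoint time blocks of length $\lceil h\rceil$. On each block, let $\phi$ be the unit vector proportional to $\sin(\pi t/(\lceil h\rceil+1))$ for $1\le t\le\lceil h\rceil$, extended by zero. Then $\|\phi\|_\infty^2\le2/h$ and $\phi^\top\Gamma\phi\le\pi^2/h^2$. If $h=T$, use only the constant unit vector $\phi$.

The vectors
$$\phi\otimes(\mathbf e_{2j-1}-\mathbf e_{2j})/\sqrt2,\qquad 1\le j\le n/2,$$
are orthonormal and have disjoint supports. There are $D\asymp nT/h$ of them. Give their coefficients independent cosine priors with $b^2=c_1/\alpha$.

If $h<T$, the quadratic variation of $\theta$ is at most $Cc_1D/(\alpha h^2)\le Cc_1S$. If $h=T$, it is zero. Each interval contains an edge, so $\alpha h\ge\alpha w\ge1/\beta$, and therefore $\|\theta\|_\infty^2\le c_1/(\alpha h)\le c_1\beta$. For small $c_1$, the prior is thus supported on the parameter class.

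Each comparison meets at most two of the $D$ vectors. In either model, the Fisher information for their coefficients therefore has trace at most $Cm/h\le C\alpha D$. The prior information has trace $\pi^2\alpha D/c_1$.

Every positive definite $D\times D$ matrix $M$ satisfies $\operatorname{tr}M^{-1}\ge D^2/\operatorname{tr}M$. So (13) bounds the risk below by $cD/\alpha\asymp nT/(\alpha h)$. ∎
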